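\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsfonts}
\newcommand{\vs}{\vspace{4mm}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Reg}{\operatorname{Reg}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\cF}{\mathcal F}
\newcommand{\W}{\mathbb W_n}
\newcommand{\DD}{\mathbb D}
\newcommand{\C}{\mathbb C}
\newcommand{\Fp}{\overline{\mathbb F}_p}
\begin{document}

\begin{center}
{\Large\sc Stationary phase for arbitrary automorphisms of the Weyl algebras.}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}\vs

\noindent{\bf 0. Introduction}\vs

Our aim is to prove a formal stationary phase formula in which the Fourier transformation is replaced by an arbitrary automorphism $\Phi$ of the Weyl algebra $\W$, for any $n$, or more generally by any isomorphism between two rings of differential operators. For the Fourier transform of a holonomic module on the line, R. Garc\'{\i}a L\'opez \cite{GL} and S. Bloch and H. Esnault \cite{BE} showed that the formal germ at infinity is a direct sum of local transforms, which in \cite{GL} are microlocalizations (see \cite{Sa} for their computation and \cite{Ar} for another construction). From this, A. Petukhov and M. Sulimov \cite{PS} have recently obtained the behavior of formal germs under all automorphisms of $\mathbb W_1$, by checking it on Dixmier's generators. Other transformations in one variable are studied in \cite{Ra}. No such generators are known for $n\geqslant2$, and there the results we know of concern the Fourier transform of regular modules and of their exponential twists (\cite{IT}, \cite{Ta}, cf. also \cite{KT}).

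In section 1 we regard an exponential factor $f$ along a valuation $v$ as an absolute value on the skew field of differential operators. We call these absolute values phases, and we prove that the set of phases depends only on the skew field. Thus $\Phi$ induces a bijection $(v,f)\mapsto(w,g)$. For every holonomic module $M$ and every divisorial or quasi-monomial $w$, the formal germ of $\Phi^*M$ at $w$ is then a direct sum of microlocalizations of $M$. The regular parts of $M$ at $(v,f)$ and of $\Phi^*M$ at $(w,g)$ are two localizations of a single graded module, and for non-degenerate phases they are isomorphic up to a twist of rank one. These are functorial isomorphisms of connections, so they account for the formal monodromy as well as for the exponential factors. The theorem of \cite{GL} is a special case. In section 2 we treat all phases of maximal rational rank, degenerate or not, and we show that the two regular parts are related as nearby and vanishing cycles are. In section 3 we prove that $(v,f)\mapsto(w,g)$ is the Legendre transformation defined by a unique polynomial symplectomorphism. The twist of rank one is independent of $M$, but we do not obtain a closed formula for it.\vs

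Several ideas are borrowed. For $n=1$, M. Kontsevich \cite[3.4]{Ko} identified truncated Puiseux series with the logarithmic poles of the symplectic form, and valuations on the Weyl skew field were studied in \cite{Wi}. We use Dixmier's projection onto the kernel of a locally nilpotent derivation, the $b$-function argument of Kashiwara and Malgrange, and the Ore--Sato description of hypergeometric cocycles (cf. \cite{LS}). The symplectomorphism of section 3 comes from the reduction modulo $p$ of Y. Tsuchimoto \cite{Ts} and of A. Belov-Kanel and M. Kontsevich \cite{BK}.\vs

\noindent{\bf 1. Formal stationary phase}\vs

\noindent Our notations are as follows:
\begin{enumerate}
\item[i)] $K$ is an algebraically closed field of characteristic zero and $F$ is a finitely generated extension of transcendence degree $n\geqslant1$. We denote by $D_F$ the ring of $K$-linear differential operators on $F$ and by $\DD_F$ its skew field of fractions, whose center is $K$. Modules and vector spaces are on the left.

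\item[ii)] Absolute values are multiplicative, non-archimedean and trivial on $K$. Given an absolute value or a seminorm, we put $\deg a=-\log|a|$, we denote by $\gr$ the associated $\mathbb R$-graded object, and we call the class $\sigma(a)$ of $a$ its {\it symbol}. We say that $a$ is integral if $|a|\leqslant1$, and we write $a\equiv b$ if $a-b$ is integral.

\item[iii)] A {\it frame} for an absolute value $v$ on $F$ is a family $t_1,\dots,t_n\in F^\times$ whose symbols are algebraically independent over $K$. We put $\theta_i=t_i\,\partial/\partial t_i$. A {\it place} is a non-trivial absolute value which has a frame. Places are the real Abhyankar, or quasi-monomial, valuations, and every prime divisor on a normal model of $F$ gives one. Let $C$ be a finite extension of the completion $F_v$, with residue field $\kappa$ and value group $\Gamma\subset\mathbb R$. It is a finite, hence tame, extension of the completion of $K(t)$. So $C$ is the completion of a graded subring $\kappa[\Gamma]\cong\gr C$ in which the $t_i$ are homogeneous, and the $\theta_i$ extend to $C$ and preserve the grading.

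\item[iv)] We fix an embedding of $\Gamma\otimes\mathbb Q$ in the additive group of $K$ and an additive map $\re:K\to\mathbb R$ which is the identity on $\Gamma$ (for $K=\C$, take the usual ones). The Euler derivation $E=\sum\deg(t_i)\,\theta_i$ multiplies homogeneous elements by their degree. In particular it is bijective on $C$ modulo integral elements.
\end{enumerate}

\noindent{\it Definition:} Put $D_C=C\otimes_FD_F$. Given $f\in C$, put $\vartheta_i=\theta_i-\theta_i(f)$, $E_f=E-E(f)$ and
\[
\Big|\sum c_\alpha\vartheta^\alpha\Big|_f=\max_\alpha|c_\alpha|\qquad(c_\alpha\in C).
\]
This norm is submultiplicative, and its graded ring is the subring $\oplus_\alpha\,\kappa[\Gamma]\vartheta^\alpha$ of $D_L$, where $L$ is the field of fractions of $\kappa[\Gamma]$. Hence it is an absolute value. It depends only on the class of $f$ modulo integral elements. It does not depend on the frame, because the transition matrices between the $\theta_i$ of two frames are integral. The absolute value induced on $\DD_F$ will be called a {\it phase} of $F$ and denoted $\nu=(v,f)$. We denote by $\cF_\nu$ the closure of $D_F$ in the completion of $\DD_F$.\vs

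The graded ring of $\DD_F$ embeds in $\DD_L$. Taking the principal symbol for the order filtration, each non-zero homogeneous element $b$ has a {\it second symbol} $s(b)$ in the symplectic field $L(\xi_1,\dots,\xi_n)$, where $\xi_i=s(\vartheta_i)$. We write $s(P)=s(\sigma(P))$. The map $s$ is multiplicative, and:
\begin{enumerate}
\item[(1.1)] If a sum of non-zero elements of the completion of $\DD_F$ (or of non-zero homogeneous elements of $\gr\DD_F$) is zero, then the second symbols of some non-empty subfamily add up to zero.
\item[(1.2)] If $\sigma(P)$ and $\sigma(Q)$ commute, then $\{s(P),s(Q)\}=0$.
\item[(1.3)] The field generated by $s(\DD_F^\times)$ has transcendence degree $2n$.
\end{enumerate}
The first two are clear. For the third, the module $Ce^f=D_C/\sum D_C\vartheta_j$ has finite dimension over $F_v$, so $e^f$ is killed by some non-zero $Q\in F_v[\theta_i]$. Then $Q\in C[\vartheta_i]\vartheta_i$, and a close approximation of $Q$ in $D_F$ has second symbol $c\,\xi_i^m$ with $c\in L^\times$ and $m\geqslant1$. These $n$ elements and the $s(t_i)$ are algebraically independent.\vs

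The stationary phase formula rests on the following result.\vs

\noindent{\bf Proposition 1} (invariance of phases): {\it Let $F$, $F'$ be as in i), identify $\DD_F$ with $\DD_{F'}$ by any isomorphism of $K$-algebras, and let $\nu$ be a phase of $F'$. Then $\nu$ is a phase of $F$. More precisely, $v=\nu|_F$ is a place, the centralizer $C$ of $F$ in the closure $\cF$ of $D_F$ is a finite field extension of $F_v$, and there is an $f\in C$ such that $\cF$ is the completion of $D_C$ for $|\ |_f$.}\vs

\noindent{\it Proof:} Second symbols are those defined by $F'$, while the order of an operator refers to $D_F$.\vs

\noindent{\bf Step 1:} {\it $v$ has a frame.} Let $m$ be the transcendence degree of the field generated by $s(F^\times)$. By (1.1), $m\leqslant n$. Every element of $\DD_F$ is a quotient of operators, so by (1.3) there are $P_1,\dots,P_{2n-m}\in D_F$, say of order $\leqslant e$, whose second symbols are algebraically independent over that field. By (1.1) the ordered monomials $P^\alpha$ are linearly independent over $F$. The operators of order $\leqslant eN$ form a space of dimension $\binom{eN+n}{n}$, hence $2n-m\leqslant n$ and $m=n$. Choose $t_1,\dots,t_n\in F$ with algebraically independent second symbols. By (1.1) they form a frame.

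Put $B=\gr D_F$ and let $B^0$ be the centralizer of the $\sigma(t_i)$ in $B$. By (1.2) the differentials $ds(t_i)$ span a Lagrangian subspace, which contains $ds(c)$ for every homogeneous $c\in B^0$. So $s(c)$ is algebraic over $K(s(t))$, and (1.1) gives
\begin{equation}
\mbox{the $\sigma(P^\alpha)$, $\alpha\in\mathbb N^n$, are linearly independent over $B^0$.}\tag{1.4}
\end{equation}
Let $W\subset D_F$ be a finite dimensional $F$-subspace all of whose symbols lie in $B^0$, and let $k$ bound the order of its elements. By (1.4) the sum $\sum WP^\alpha$ is direct, so $\binom{N+n}{n}\dim W\leqslant\binom{k+eN+n}{n}$ for all $N$. Therefore
\begin{equation}
\dim_FW\leqslant e^n.\tag{1.5}
\end{equation}
Lifting homogeneous elements, we see that $B^0$ has finite dimension over the graded field $\gr F$. Since it is a domain, its non-zero homogeneous elements are invertible.\vs

\noindent{\bf Step 2:} {\it Let $\Delta_j=\partial/\partial\theta_j$ act on $D_F=\oplus F\theta^\alpha$. There exist integral $b_1,\dots,b_n\in D_F$ and $\varepsilon<1$ with $|\Delta_jb_i-\delta_{ij}|\leqslant\varepsilon$.}

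The isometry $P\mapsto t_j^{-1}Pt_j$ equals $\exp\Delta_j$. Taking its logarithm, we see that $\Delta_j$ is a derivation of norm $\leqslant1$. So the $\Delta_j$ induce commuting locally nilpotent derivations of $B$, of degree zero, with common kernel $B^0$. Let $B^N$ be the graded $B^0$-space of elements killed by all $\Delta^\alpha$ with $|\alpha|>N$. It suffices to show that the map
\[
B^1\longrightarrow(B^0)^n,\qquad b\mapsto(\Delta_1b,\dots,\Delta_nb)
\]
is onto, and then to lift preimages of degree zero of the basis vectors.

If it is not onto, its image is a proper graded subspace, so it meets some coordinate axis, say the last one, only in zero. Thus $\Delta_1b=\dots=\Delta_{n-1}b=0$ implies $\Delta_nb=0$ for $b\in B^1$. By induction on $\alpha_n$, an element of $B^N$ killed by the $\Delta^\alpha$ with $|\alpha|=N$ and $\alpha_n=0$ is killed by all the $\Delta^\alpha$ with $|\alpha|=N$. Hence $\dim_{B^0}B^N\leqslant\binom{N+n-1}{n-1}$. Since $\sigma(P^\alpha)\in B^{e|\alpha|}$, this contradicts (1.4).\vs

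\noindent{\bf Step 3:} {\it Let $C$ be the common kernel of the $\Delta_j$ in $\cF$. There exist $a_i\in C$ with $\theta_i\equiv a_i$.}

For $P\in D_F$ put $|\Delta P|=\max_j|\Delta_jP|$ and
\[
\pi(P)=\sum_\alpha\frac{(-1)^{|\alpha|}}{\alpha!}\,\Delta^\alpha(P)\,b^\alpha .
\]
The sum is finite, and $|\pi(P)-P|\leqslant|\Delta P|$. If $1_j$ denotes the $j$-th unit multi-index, then
\[
\Delta_j\pi(P)=\sum_{\alpha\neq0}\frac{(-1)^{|\alpha|}}{\alpha!}\,\Delta^\alpha(P)\,\big(\Delta_j(b^\alpha)-\alpha_jb^{\alpha-1_j}\big),
\]
so $|\Delta\pi(P)|\leqslant\varepsilon|\Delta P|$. Thus $\pi^k(P)$ converges to an element $a\in C$ with $|P-a|\leqslant|\Delta P|$. Now take $P=\theta_i$.\vs

\noindent{\bf Step 4:} {\it $C$ is a finite field extension of $F_v$.}

The ring $C$ is the centralizer of the $t_i$ in $\cF$. It contains $F_v$ and its symbols lie in $B^0$. Let $c_1,\dots,c_d\in C$ be linearly independent over the complete field $F_v$. There is an $r>0$ with $|\sum\lambda_lc_l|\geqslant r\max|\lambda_l|$ for all $\lambda_l\in F_v$. Elements of $D_F$ at distance less than $r$ from the $c_l$ span an $F$-space of dimension $d$ with symbols in $B^0$, so $d\leqslant e^n$ by (1.5). Hence $C$ is a division algebra of finite dimension over the completion of $K(t)$.

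If $C$ were not commutative, there would be an $a\neq0$ whose minimal polynomial $X^m+c_1X^{m-1}+\cdots$ over the center has $c_1=0$. By Wedderburn's theorem \cite[(16.9)]{La}, this polynomial is a product of factors $X-a^{(l)}$ with $a^{(l)}$ conjugate to $a$. Then $\sum a^{(l)}=0$. But conjugate elements have the same second symbol, and the characteristic is zero, so this contradicts (1.1). Being commutative, $C$ is also the centralizer of $F$.\vs

\noindent{\bf Step 5:} {\it Conclusion.} The commutator with $\theta_i$ preserves $C$, and on $C$ it is the unique continuous extension of the derivation $\theta_i$ of $F$. This gives a morphism $D_C\to\cF$ with dense image. By step 3, the elements
\[
[\theta_i-a_i,\theta_j-a_j]=\theta_j(a_i)-\theta_i(a_j)
\]
are integral. So the finitely many homogeneous components of negative degree of $\sum a_i\,dt_i/t_i$ are closed, and by Euler's formula they are exact. We get $f\in C$ with $a_i\equiv\theta_i(f)$, and then the $\vartheta_i=\theta_i-\theta_i(f)$ are integral.

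Thus $P=\sum c_\alpha\vartheta^\alpha$ satisfies $|P|\leqslant\max|c_\alpha|$. Choose $\alpha$ of maximal length among those where the maximum is attained. Then $|P|\geqslant|\Delta^\alpha P|=|c_\alpha|$, so $|P|=|P|_f$. Finally, $v$ is not trivial, since otherwise this formula would show that $\nu$ is trivial. $\Box$\vs

The proposition applies in particular to $F'=F$. We denote by $C_\nu$ the field it provides, and when we write $\nu=(v,f)$ we may assume $f\in C_\nu$. We will need the Turrittin--Levelt decomposition. As $v$ need not be discrete, we include the proof.\vs

\noindent{\bf Lemma 1:} {\it Let $W$ be a $D_C$-module of finite dimension over $C$. After a finite extension of $C$, it is a direct sum of submodules $W_f$, indexed by pairwise incongruent $f\in C$, with the following property. For any representative $f$, the generalized eigenspaces $W^\lambda$ ($\lambda\in K$) of $E_f$ in $W$ have finite dimension over $\kappa$, they are stable under the $\vartheta_i$, and $W_f=C\otimes_{\kappa[\Gamma]}(\oplus_\lambda W^\lambda)$.}\vs

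\noindent{\it Proof:} We first use only the operator $E$. We show by induction on $d=\dim W$ that $W$ is a direct sum of $E$-stable subspaces $W_f$ on which $E_f$ has an integral matrix. Replacing $E$ by some $E_f$, we may assume that the trace of its matrix is integral, in one basis and hence in all. Take a cyclic vector $u$ and write $E^du=\sum p_iE^{d-i}u$. If the $p_i$ are integral we are done. Otherwise enlarge $C$ and choose $a$ with $|a|=\max|p_i|^{1/i}>1$. In the basis $a^{-i}E^iu$ the matrix of $E$ is $aN$, where $N$ is integral and its reduction has trace zero and is not nilpotent. After enlarging $\kappa$, we may assume that the reduction has two diagonal blocks with disjoint spectra. The equation
\[
N_{11}X-XN_{22}+N_{12}-XN_{21}X+a^{-1}E(X)=0
\]
and the symmetric one have solutions with $|X|<1$, by the contraction principle. Their graphs split $W$, and induction applies. We then group together congruent $f$'s.

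Fix $f$ and a basis $u_j$ of $W_f$ in which $E_f$ has an integral matrix $N$. We may assume that the component $N_0$ of degree zero is in Jordan form over $\kappa$. The monoid $\Sigma$ generated by the degrees occurring in $N$ has finitely many elements below any bound. The vectors whose coordinates have degrees in $\Sigma$ form an inverse limit of finite dimensional $\kappa[E_f]$-modules, and on the graded piece of degree $\gamma$ the operator $E_f$ is $N_0+\gamma$. Each eigenvalue occurs for only finitely many $\gamma$. So, adding to the $u_j$ terms of positive degree, we can make them generalized eigenvectors. Their homogeneous multiples are again generalized eigenvectors, and they form a topological basis over $\kappa$. This gives the formula for $W_f$, for the moment with $\lambda\in\kappa$. The other summands $W_{f'}$ contain no such eigenvectors, because $E_f=E_{f'}+E(f'-f)$ and $|E(f'-f)|>1$.

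Finally,
\[
\vartheta_i(E_f-\lambda)^k=(E_f-\lambda)^k\vartheta_i-k\,\theta_i(\lambda)(E_f-\lambda)^{k-1}.
\]
Taking $k$ large, we see that $\vartheta_i$ preserves $W^\lambda$. Taking for $k$ the order of nilpotency of $E_f-\lambda$ on $W^\lambda\neq0$, we get $\theta_i(\lambda)=0$ for all $i$, that is, $\lambda\in K$. $\Box$\vs

Each $u\in W_f$ is uniquely a convergent sum $\sum u_\lambda$ with $u_\lambda\in W^\lambda$. Its {\it canonical norm} is $\|u\|=\max\{e^{-\re\lambda}:u_\lambda\neq0\}$, and we have
\begin{equation}
\|Pu\|\leqslant|P|_f\,\|u\|.\tag{1.6}
\end{equation}

\noindent{\bf Proposition 2:} {\it Let $V$ be a $D_{F_v}$-module of finite dimension over $F_v$. For a phase $\nu=(v,f)$, put $V_\nu=\cF_\nu\otimes_{D_{F_v}}V$. Almost all $V_\nu$ are zero and the map $V\to\oplus_\nu V_\nu$ is bijective. In particular, $V\mapsto V_\nu$ is exact. Moreover, $V_\nu$ is the completion, for the canonical norm, of the sum $\Reg V_\nu$ of the generalized eigenspaces of $E_f$.}\vs

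\noindent{\it Proof:} Write $V=D_{F_v}/I$. We show first that $\cF_\nu I$ is closed. It contains for each $i$ a non-zero $Q_i\in C_\nu[\vartheta_i]$. After scaling, $Q_i$ differs by an element of absolute value $<1$ from a monic integral polynomial in $\vartheta_i$, say of degree $d_i$. Division by these monic polynomials gives quotients and a remainder no larger than the dividend. Iterating it, we get a bounded $C_\nu$-linear map $r$ from $\cF_\nu$ to the finite dimensional space $T=\oplus_{\alpha_i<d_i}C_\nu\vartheta^\alpha$ such that $P-r(P)\in\sum\cF_\nu Q_i$. So $\cF_\nu I=r^{-1}(T\cap\cF_\nu I)$ is closed.

Thus $V_\nu$ is a normed space. The image of $V$ is dense and finite dimensional, so $V\to V_\nu$ is onto. It is bijective if $V$ has a norm satisfying (1.6), because then $V$ is an $\cF_\nu$-module.

Take a Galois extension $C$ of $F_v$ for which $C\otimes V=\oplus W_{f'}$ as in lemma 1. The Galois group permutes the summands, and conjugate elements $f'$ define the same phase. By descent $V=\oplus_{\nu'}V(\nu')$, where $C\otimes V(\nu')$ is the sum of the $W_{f'}$ with $(v,f')=\nu'$. The maximum of the canonical norms satisfies (1.6) on $V(\nu')$, so $V(\nu)_\nu=V(\nu)$.

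We may assume $C\supset C_\nu$. Then $U=C\otimes_{C_\nu}V_\nu$ is a quotient of $\oplus W_{f'}$, and $E_f$ has norm $\leqslant1$ on $U$. If $f'\not\equiv f$, then $E_f$ is invertible on $W_{f'}$ and its inverse has norm $<1$. Writing $u=E_f^kE_f^{-k}u$, we see that $W_{f'}$ maps to zero in $U$. Hence $V(\nu')_\nu=0$ for $\nu'\neq\nu$, which proves the decomposition. For the same reason, only $f$ occurs when lemma 1 is applied to $U$. The last assertion follows by taking invariants under the Galois group of $C/C_\nu$, which commutes with $E_f$. $\Box$\vs

Applied to $V=Ce^{f'}$, this argument also shows that {\it a phase determines $f$ up to conjugation over $F_v$ and congruence}. We call $\Reg V_\nu\cong\gr V_\nu$ the {\it regular part} of $V$ along $\nu$. It is a graded module over $\gr\cF_\nu$, that is, a homogeneous connection over $\gr C_\nu$. One recovers $V_\nu$ from it as $C_\nu e^f\otimes\Reg V_\nu$.\vs

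\noindent{\it Definition:} A {\it polarization} of a $K$-algebra $A$ consists of a commutative subdomain $O\subset A$, with field of fractions $F$ as in i), and an embedding $A\subset D_F$ which is the identity on $O$ and satisfies $F\cdot A=D_F$.\vs

For $h\in O-\{0\}$ the operator $\operatorname{ad}h$ is locally nilpotent, so that
\begin{equation}
h^k\,a\,h^{-j}\in A\qquad\mbox{for } a\in A\mbox{ and }k\gg j.\tag{1.7}
\end{equation}
Thus $D_F=F\otimes_OA$ is an Ore localization of $A$, and $\DD_F$ is the skew field of fractions of $A$.

From now on $A$ has two polarizations $(O,F)$ and $(O',F')$ of the same dimension $n$, and primes refer to the second one. We let $M$ be an $A$-module of {\it finite rank}, meaning that $F\otimes_OM$ and $F'\otimes_{O'}M$ are finite dimensional. We write $\widehat M$ for $M$ viewed through the second polarization. The formal germs and the microlocalizations of $M$ are
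\[
M_v=F_v\otimes_OM,\quad\widehat M_w=F'_w\otimes_{O'}M,\quad\cF_\nu(M)=\cF_\nu\otimes_AM,\quad\cF'_\nu(M)=\cF'_\nu\otimes_AM.
\]
A phase is {\it non-degenerate} if $\gr O$ and $\gr O'$ commute in $\gr A$.

The main example is $A=\W=K[x]\langle\partial_x\rangle$ with an automorphism $\Phi$, where $O=K[x]$ and $O'=\Phi(K[x])$. Then $\widehat M=\Phi^*M$. Holonomic modules have finite rank, because $\Phi^*$ preserves the Gelfand--Kirillov dimension. In the same way, any isomorphism between the rings of differential operators of two smooth quasi-affine varieties of dimension $n$ gives two polarizations. We can now state our main theorem.\vs

\noindent{\bf Theorem 1} (formal stationary phase): {\it Let $A$ be an algebra with two polarizations and let $M$ be an $A$-module of finite rank.
\begin{enumerate}
\item[a)] The two polarizations have the same phases, whence a bijection $(v,f)\mapsto(w,g)$. For all places $v$ of $F$ and $w$ of $F'$, the maps
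\[
M_v\longrightarrow\bigoplus_{\nu|_F=v}\cF_\nu(M),\qquad\quad\Upsilon:\widehat M_w\longrightarrow\bigoplus_{\nu|_{F'}=w}\cF'_\nu(M)
\]
given by $\alpha\otimes m\mapsto\oplus\,\alpha\otimes m$ are isomorphisms of vector spaces with connection.
\item[b)] For every phase $\nu$ there is a graded $\gr A$-module $\mu_\nu(M)$, functorial in $M$, and there are functorial isomorphisms of connections
\[
\gr F\otimes_{\gr O}\mu_\nu(M)\cong\Reg\cF_\nu(M),\qquad\gr F'\otimes_{\gr O'}\mu_\nu(M)\cong\Reg\cF'_\nu(M).
\]
\item[c)] If $\nu$ is non-degenerate, then $\cF_\nu=\cF'_\nu$, so the summand $\cF'_\nu(M)$ of $\widehat M_w$ is the summand $\cF_\nu(M)$ of $M_v$. Moreover $\gr C_\nu=\gr C'_\nu$, and there is a closed $1$-form $\beta_\nu$ of degree zero, independent of $M$, such that
\[
\Reg\cF'_\nu(M)\cong\Reg\cF_\nu(M)\otimes(\gr C_\nu,\,d+\beta_\nu).
\]
\end{enumerate}}

\noindent{\it Proof:} Assertion a) follows from propositions 1 and 2. Fix $\nu=(v,f)=(w,g)$ and put $V=\cF_\nu(M)$, $V'=\cF'_\nu(M)$, $\Lambda=\gr\cF_\nu$ and $\Lambda'=\gr\cF'_\nu$. The rings $\Lambda=\gr F\otimes_{\gr O}\gr A$ and $\Lambda'=\gr F'\otimes_{\gr O'}\gr A$ both lie in $\gr\DD_F$.

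The commutator with $\epsilon=\sigma(E_f)$ multiplies homogeneous elements by their degree, and so does the commutator with $\epsilon'=\sigma(E'_g)$. Hence $\epsilon-\epsilon'$ is central, and so it is a constant $\rho\in K$. Let $\|\ \|$ be the canonical norm of $V$, and let $\|\ \|'$ be $e^{-\re\rho}$ times the canonical norm of $V'$. Then, in both $\gr V$ and $\gr V'$, the eigenvalues $\lambda$ of $\epsilon$ in degree $\gamma$ satisfy $\re\lambda=\gamma$. We regard both norms as seminorms on $M$. Let $m\in M$ and $r>0$ be such that $\|m\|\leqslant r$.\vs

\noindent{\bf Step 1:} {\it The annihilator $I\subset D_F$ of $1\otimes m\in F\otimes_OM$ contains an operator $P$ with $\sigma(P)=b(\epsilon)$, where $b$ is a monic polynomial whose roots satisfy $\re\lambda\geqslant-\log r$.}

Write $m=\sum m_\lambda$ in $V$. Choosing $b$ so that $b(E_f)$ kills a large finite number of the non-zero $m_\lambda$, we can make $\|b(E_f)m\|$ arbitrarily small, while $|b(E_f)|=1$. By proposition 2, $\cF_\nu/\cF_\nu I$ is a subspace of $V$. It is finite dimensional, so its quotient norm is equivalent to $\|\ \|$. Thus for suitable $b$ the distance from $b(E_f)$ to $\cF_\nu I$ is less than $1$. Since $I$ is dense in $\cF_\nu I$, the claim follows.\vs

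\noindent{\bf Step 2:} {\it There is an $h\in O-\{0\}$ with $\|hm\|'\leqslant r\,|h|$.}

Choose $h\neq0$ such that $hP\in A$ and $(hP)m=0$ in $M$. We show that a power of $h$ will do. The sequence $r_j=|h|^{-j}\|h^jm\|'$ is non-increasing. Assume $r_j>r$, and let $u\in\gr V'$ be the symbol of $h^jm$. By (1.7), for $k$ large the operator $h^{k+j}Ph^{-j}$ lies in $A$, and it kills $h^jm$. Taking symbols,
\[
b\big(\epsilon-(k+j)\deg h\big)\cdot\sigma(h)^ku=0.
\]
In the degree of $\sigma(h)^ku$, the eigenvalues $\lambda$ of $\epsilon-(k+j)\deg h$ satisfy $\re\lambda=-\log r_j<-\log r$, so they are not roots of $b$. Hence $\sigma(h)^ku=0$, that is, $r_{j+k}<r_j$.

It remains to see that the $r_j$ take only finitely many values greater than $r$. Expand $h$ into homogeneous components in $\cF'_\nu$, and let $\Sigma$ be the monoid generated by their degrees minus $\deg h$. If $r_j\neq0$, then $-\log r_j$ is the sum of an element of $\Sigma$ and of the degree of a component of $m$ in $V'$. Both sets are finite below any bound, and this proves the claim.\vs

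\noindent{\bf Step 3:} {\it Proof of b).} Let $\mu_\nu(M)\subset\gr V\oplus\gr V'$ be the graded module of $M$ for the seminorm $\max(\|\ \|,\|\ \|')$. It is functorial, since morphisms respect the eigenspace expansions. Consider the $\Lambda$-linear map
\[
\gr F\otimes_{\gr O}\mu_\nu(M)\longrightarrow\gr V.
\]
A homogeneous element of $\mu_\nu(M)$ with image zero is the symbol of some $m$ with $\|m\|<\|m\|'$. By step 2, with $r$ between these two numbers, it is killed by some $\sigma(h)$. So the map is injective. The image of $F\otimes_OM$ is dense in $V$, so a homogeneous element of $\gr V$ is, up to a homogeneous factor in $\gr F$, the symbol of some $m\in M$. By step 2 we may also assume $\|m\|'\leqslant\|m\|$, and then this symbol comes from $\mu_\nu(M)$. So the map is onto. The second isomorphism follows by symmetry.\vs

\noindent{\bf Step 4:} {\it Proof of c).} The centralizer of $\gr F$ in $\Lambda$ is $\gr C_\nu$. So the non-zero elements of $O'$ have invertible symbols in $\Lambda$, and they are units of $\cF_\nu$. Thus $D_{F'}\subset\cF_\nu$, and by symmetry $\cF_\nu=\cF'_\nu$. Both $\gr C_\nu$ and $\gr C'_\nu$ are spanned by the homogeneous units of $\Lambda=\Lambda'$, so they are equal. By b), both regular parts are $\Lambda\otimes_{\gr A}\mu_\nu(M)$. Each polarization lifts the derivations of $\gr C_\nu$ to $\Lambda$, linearly and respecting degrees and brackets. Two lifts of the same derivation differ by an element of $\gr C_\nu$, and this difference is the closed form $\beta_\nu$. $\Box$\vs

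\noindent{\it Remarks:} i) Let $\Phi$ be the Fourier automorphism, so that $O'=K[\eta]$ with $\eta_i=\partial_{x_i}$ and $x_i=-\partial_{\eta_i}$. Let $w$ be a place for which the derivations $\partial_{\eta_i}$ have norm $<1$, for example the hyperplane at infinity. Let $\nu=(v,f)=(w,g)$, and let $c$ be the center of $v$ in $\mathbb P^n$, which need not be a closed point. We have $|x_i+\partial_{\eta_i}(g)|<1$. Hence, if a form $q$ does not vanish at $c$, the symbol of $q(1,x)$ lies in $\gr C'_\nu$, and $q(1,x)$ is a unit of $\cF'_\nu$. By continuity the completed local ring $\widehat{\mathcal O}_c$ maps to $\cF'_\nu$. So $\cF'_\nu(M)$ depends only on the formal germ $M_c=\widehat{\mathcal O}_c[x]\otimes_{K[x]}M$. Grouping phases by their centers, a) becomes
\[
\widehat M_w\cong\bigoplus_{c\in\mathbb P^n}\cF^{(c,w)}(M_c).
\]
For $n=1$ and $w=\infty$, the rings $\cF^{(c,\infty)}$ of \cite{GL} map to the corresponding $\cF'_\nu$, so our $\Upsilon$ factors through the map considered there. That map is therefore injective. Its source and target have the same dimension by the division theorem (step 2 in loc. cit.), and we recover the theorem of \cite{GL} without transcendental arguments.\vspace{2mm}

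ii) No universal formula can replace b) for all degenerate phases. Indeed, let $A=A_0\otimes K[t]\langle\partial_t\rangle$, where $A_0$ has two polarizations of dimension $n-1$. Let $v$ be the order along $t=0$, let $f=0$ and let $M=M_0\otimes K[t]$. The two regular parts are then the generic fibers of $M_0$ and $\widehat M_0$, tensored with $K[t,t^{-1}]$. So every global transformation in dimension $n-1$ occurs as a local one.\vs

\noindent{\bf 2. Toric phases and vanishing cycles}\vs

We call a phase {\it toric} if its value group $\Gamma$ has rank $n$. This holds for all phases over a monomial valuation whose $n$ weights are linearly independent over $\mathbb Q$, and for every phase if $n=1$. In this section we compare the two regular parts along an arbitrary toric phase.\vs

The residue fields of $C_\nu$ and $C'_\nu$ are now equal to $K$. Choose multiplicative families $X^\gamma\in\gr C_\nu$ and $Y^\gamma\in\gr C'_\nu$ of elements of degree $\gamma\in\Gamma$. For each linear form $\ell$ on $\Gamma_K=\Gamma\otimes K$, the commutator with $\sum\ell(\deg t_i)\vartheta_i\in\Lambda$ is multiplication by $\ell(\gamma)$ in degree $\gamma$. As in the proof of theorem 1, this element and its analogue in $\Lambda'$ differ by a constant. So $\Lambda$ and $\Lambda'$ have the same part of degree zero. We identify it, by means of the first polarization, with the ring $K[z]$ of polynomial functions on $\Gamma_K$. The second polarization gives the same identification up to a translation. Thus
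\[
\Lambda=\oplus X^\gamma K[z],\qquad\Lambda'=\oplus Y^\gamma K[z],\qquad p(z)X^\gamma=X^\gamma p(z+\gamma).
\]

\noindent{\it Definitions:} For $\alpha\in\Gamma_K$, we denote by $\Psi_\alpha(M)$ and $\Psi'_\alpha(M)$ the generalized eigenspaces of $K[z]$ at $\alpha$ in $\Reg\cF_\nu(M)$ and in $\Reg\cF'_\nu(M)$. As $\alpha$ runs over $\Gamma_K/\Gamma$, these finite dimensional $K[z]$-modules determine $\cF_\nu(M)$ and $\cF'_\nu(M)$: the point $\alpha$ is the exponent, and $z-\alpha$ is the nilpotent part of the residue. A {\it wall} is a set $H=\{z:\ell_H(z)\in a_H+\mathbb Z\}$, where $\ell_H:\Gamma\to\mathbb Z$ is a surjective homomorphism and $a_H\in K$.\vs

\noindent{\bf Theorem 2:} {\it Let $\nu$ be a toric phase. There are finitely many walls $H$ and integers $m_H\geqslant1$, independent of $M$, with the following property. For all $M$ of finite rank and all $\alpha\in\Gamma_K$, there are functorial $K[z]$-linear maps
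\[
can:\Psi_\alpha(M)\longrightarrow\Psi'_\alpha(M),\qquad var:\Psi'_\alpha(M)\longrightarrow\Psi_\alpha(M)
\]
such that both $var\circ can$ and $can\circ var$ are multiplication by
\[
\prod_{H\ni\,\alpha}\ell_H(z-\alpha)^{m_H}.
\]
In particular, $\Psi_\alpha(M)\cong\Psi'_\alpha(M)$ if $\alpha$ lies on none of these walls.}\vs

\noindent{\it Proof:} Write $Y^\gamma=X^\gamma c_\gamma(z)$ with $c_\gamma\in K(z)^\times$. Then
\begin{equation}
c_{\gamma+\delta}(z)=c_\gamma(z+\delta)\,c_\delta(z)=c_\delta(z+\gamma)\,c_\gamma(z).\tag{2.1}
\end{equation}
Let $\Gamma^+$ be the monoid of those $\beta$ for which $c_\beta$ is a polynomial. For $\beta\in\Gamma^+$, both $Y^\beta$ and $X^{-\beta}=c_\beta Y^{-\beta}$ lie in $\Lambda\cap\Lambda'$. Since $\gr A\subset\Lambda\cap\Lambda'$, the symbols of the elements of $O$ and $O'$ are scalar multiples of such $X^{-\beta}$ and $Y^\beta$, respectively. In particular $\Gamma^+$ spans $\Gamma\otimes\mathbb Q$.\vs

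\noindent{\bf Step 1:} {\it The walls.} Let $H$ be the $\Gamma$-orbit of an irreducible hypersurface $H_0\subset\Gamma_K$, with stabilizer $\Gamma_0$. Let $d(\gamma)$ be the sum of the orders of $c_\gamma$ along the members of $H$. By (2.1), $d$ is additive, so it is zero for all but finitely many orbits. Applying to (2.1) the homomorphism
\[
c\longmapsto\sum_{\beta\in\Gamma/\Gamma_0}\operatorname{ord}_{H_0-\beta}(c)\,\beta,
\]
we get $d(\gamma)\delta=d(\delta)\gamma$ in $\Gamma/\Gamma_0$. If $d\neq0$, write $d=m_H\ell_H$ with $m_H\geqslant1$ and $\ell_H$ surjective. Then $H_0$ is invariant under a subgroup of finite index of $\ker\ell_H$, so it is a hyperplane $\ell_H=a_H$. These orbits are our walls.

Let $n_\gamma(j)$ be the order of $c_\gamma$ along $\ell_H=a_H+j$. If $\ell_H(\gamma)=0$, then by (2.1) the function $n_\gamma$ is periodic, hence zero. So $n_\gamma$ depends only on $\ell_H(\gamma)$, and we call it $n_H$ when $\ell_H(\gamma)=1$. For $\beta\in\Gamma^+$ we have $\ell_H(\beta)\geqslant0$, and (2.1) gives
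\begin{equation}
n_\beta(j)=\sum_{j\leqslant i<j+\ell_H(\beta)}n_H(i),\qquad\quad\sum_{i\in\mathbb Z}n_H(i)=m_H.\tag{2.2}
\end{equation}
Moreover $c_\beta$ has no zeros outside the walls, since along any other orbit its orders are non-negative and add up to zero.\vs

\noindent{\bf Step 2:} {\it The maps.} Let $N$ be the $(\Lambda\cap\Lambda')$-submodule of $\gr V\oplus\gr V'$ generated by $\mu_\nu(M)$, and let $N=\oplus N_\alpha$ be its decomposition under $K[z]$. The quotient $N/\mu_\nu(M)$ is a torsion module over $\gr O$ and over $\gr O'$. So, by theorem 1\,b), $\gr V$ is obtained from $N$ by inverting the symbols of the elements of $O$, and $\gr V'$ by inverting those of the elements of $O'$.

Choose $\gamma\in\Gamma^+$ with $\ell_H(\gamma)>0$ for all walls, and put $\alpha^\pm=\alpha\pm\gamma$. Replacing $\gamma$ by a multiple, we may assume that for each wall $H\ni\alpha$ the support of $n_H$ lies strictly between the integers $\ell_H(\alpha^-)-a_H$ and $\ell_H(\alpha^+)-a_H$. This choice does not depend on $M$. By (2.2), for all $\beta\in\Gamma^+$,
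\[
c_\beta(\alpha^--\beta)\neq0\qquad\mbox{and}\qquad c_\beta(\alpha^+)\neq0.
\]
Since $X^{-\beta}Y^\beta=c_\beta(z)$ and $Y^\beta X^{-\beta}=c_\beta(z-\beta)$, the maps $X^{-\beta}:N_{\alpha^-}\to N_{\alpha^--\beta}$ and $Y^\beta:N_{\alpha^+}\to N_{\alpha^++\beta}$ are bijective. Passing to the localizations, we get $N_{\alpha^-}\cong\Psi_{\alpha^-}(M)$ and $N_{\alpha^+}\cong\Psi'_{\alpha^+}(M)$. We identify these spaces with $\Psi_\alpha(M)$ and $\Psi'_\alpha(M)$ by means of $X^\gamma$ and $Y^{-\gamma}$. The maps
\[
Y^{2\gamma}:N_{\alpha^-}\longrightarrow N_{\alpha^+},\qquad X^{-2\gamma}:N_{\alpha^+}\longrightarrow N_{\alpha^-}
\]
then become $K[z]$-linear, and both compositions are $c_{2\gamma}(z-\gamma)$. By (2.2), this is the product in the statement times a polynomial which does not vanish at $\alpha$. We take for $can$ the first map, and for $var$ the second one divided by this polynomial. $\Box$\vs

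\noindent{\it Remark:} The walls cannot be omitted. For the Fourier automorphism, a place which is monomial in $x$, and $f=0$, the relation $\partial_{x_i}=x_i^{-1}\theta_i$ shows that the walls are $\theta_i\in\mathbb Z$, each with multiplicity one. The module $K[x]$ has $\Psi_0\neq0$ and $\Psi'_0=0$. For the Hankel transformation, $A$ is generated by $t$, $\theta=t\partial_t$ and $y=t^{-1}\theta(\theta-a)$, with $O=K[t]$ and $O'=K[y]$. The phase $f=0$ at $t=0$ then has the walls $\theta\in\mathbb Z$ and $\theta\in a+\mathbb Z$.\vs

\noindent{\bf 3. Reduction modulo $p$ and the Legendre transformation}\vs

In this section $K=\C$, $A=\W$ and $F=\C(x)$. The bijection of theorem 1 is $\nu\mapsto\nu\circ\Phi$, and we show that it can be computed in commutative algebra.\vs

\noindent{\it Definition:} Let $\nu=(v,f)$. Regard the vector fields $\theta_i$ as linear forms in the cotangent coordinates $\xi$, and put again $\vartheta_i=\theta_i-\theta_i(f)$. The formula $|\sum c_\alpha\vartheta^\alpha|=\max|c_\alpha|$ defines an absolute value on $C(\xi)$. Its restriction to $\C(x,\xi)$ is the {\it classical phase} $\nu^{cl}$.\vs

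It depends only on $\nu$, by the remark after proposition 2. One can think of it as the generic point of the tube formed by the covectors which differ from $df$ by an integral logarithmic form.\vs

\noindent{\bf Lemma 2:} {\it Every Poisson automorphism of $\C(x,\xi)$ permutes the classical phases.}\vs

\noindent{\it Proof:} Let $u$ be a place of a finite extension of $\C(x,\xi)$, with a frame $z_1,\dots,z_{2n}$. The $z_i\partial/\partial z_i$ form a basis of the lattice $T$ of derivations of norm $\leqslant1$, and the $dz_i/z_i$ form a basis of the dual lattice $T^*$. Call $u$ unimodular if the symplectic form identifies $T$ with $T^*$. This property is invariant under Poisson automorphisms and is not affected by finite extensions. Classical phases have it, as one sees in the frame $(t,\vartheta)$. It remains to prove the converse.

Let $u$ be unimodular, and extend it to an algebraic closure. Passing to graded fields does not increase the transcendence degree of an extension. As $u$ has a frame, it preserves the transcendence degree of every intermediate extension. So $F$ has a frame $t$, which is part of a frame for $u$. The derivation $\Delta_j=\partial/\partial\theta_j$ corresponds to $\pm dt_j/t_j$. Hence the $\Delta_j$ form a basis of the sublattice $T_0\subset T$ of derivations which vanish on $F$.

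Some polynomial in $\theta_i$ over $F$ has a symbol which is transcendental over $\gr F$. So does one of its linear factors $\theta_i-a_i$, where $a_i$ is algebraic over $F$. Adjoin the $a_i$. For each $i$, the family $(t,\theta_i-a_i)$ is part of a frame, so $d\log(\theta_i-a_i)$ maps $T_0$ onto the valuation ring. This means that $|\theta_i-a_i|=1$. Thus $d(\theta_i-a_i)\in T^*$, and the brackets $\{\theta_i-a_i,\theta_j-a_j\}$ are integral. Now step 5 in the proof of proposition 1, with brackets in place of commutators, shows that $u$ is a classical phase. $\Box$\vs

\noindent{\bf Theorem 3} (Legendre transformation): {\it For every automorphism $\Phi$ of $\W$ there is a unique Poisson automorphism $\phi$ of $\C[x,\xi]$ such that
\[
(\nu\circ\Phi)^{cl}=\nu^{cl}\circ\phi\qquad\mbox{for all phases }\nu.
\]
Moreover, $\nu\circ\Phi$ is the only phase with this classical phase, and $\nu$ is non-degenerate if and only if the symbols for $\nu^{cl}$ of the elements of $\phi(\C[x])$ do not involve $\vartheta$.}\vs

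\noindent{\it Proof:} Fix a non-principal ultrafilter on the set of primes and identify $\C$ with the ultraproduct of the fields $\Fp$. An object of finite type over $\C$ then has reductions, which we denote by a subscript $p$. Assertions about them are meant for almost all $p$.\vs

\noindent{\bf Step 1:} {\it Construction of $\phi$.} In characteristic $p$ we use the rings of differential operators generated by functions and vector fields, without divided powers. Let $\psi$ be the $p$-curvature homomorphism from the functions on the cotangent bundle to the center. It is given by $\psi(a)=a^p$ on functions and by $\psi(\delta)=\delta^p-\delta^{[p]}$ on vector fields. It maps $\Fp[x,\xi]$ isomorphically onto the center of the Weyl algebra, so there is a unique automorphism $\phi_p$ with $\psi\circ\phi_p=\Phi_p\circ\psi$. By \cite[\S\S5--6]{BK} (cf. \cite{Ts}), $\phi_p$ preserves the Poisson bracket, and the degrees of $\phi_p^{\pm1}$ are bounded by those of $\Phi^{\pm1}$. So the $\phi_p$ are the reductions of a Poisson automorphism $\phi$.\vs

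Let $\nu_1=(v_1,f_1)$ be a phase. By lemma 2 there is a phase $\nu_2=(v_2,f_2)$ with $\nu_2^{cl}=\nu_1^{cl}\circ\phi$. We will prove that any such $\nu_2$ equals $\nu_1\circ\Phi$.\vs

\noindent{\bf Step 2:} {\it Reduction of the classical phases.} By density we may assume that $f_j$ lies in a finite valued extension $F_j$ of $F$. There are a finite extension $L$ of $F(\xi)$, a place $u$ of $L$, and isometric embeddings $e_j:F_j(\xi)\to L$ with $e_1\circ\phi=e_2$ on $F(\xi)$.

Abhyankar valuations are quasi-monomial \cite[Proposition 3.7]{JM}. So $L$ has a smooth affine model with \'etale coordinates $z_1,\dots,z_{2n}$ such that $Z=\{z_1=\dots=z_r=0\}$ is irreducible, the other $z_i$ are units, and $u$ is monomial along $Z$. Its graded ring is $\mathcal O(Z)[z_1,\dots,z_r]$. Let $u_p$ be the monomial absolute value along $Z_p$ with the same weights.

A regular function is a finite combination, with regular coefficients, of monomials of degree at least its own, and its symbol can be read from this expression. Hence each given element of $L$ keeps its absolute value under reduction, and its symbol reduces to the symbol of its reduction. It follows from the Jacobian criterion that a given frame remains a frame. Also, a given derivation of norm $\leqslant1$ keeps this property, since it is an integral combination of the $z_i\partial/\partial z_i$.

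We apply this to the frame $(t,\vartheta)$ of $F_j(\xi)$ and to the derivations $\theta_i$, extended so that they kill the $\vartheta$'s. We find that $u_p$ is given on $F_{j,p}[\xi]$ by $|\sum c_\alpha\vartheta^\alpha|=\max|c_\alpha|$, and that the $\theta_i$ have norm $\leqslant1$ on $F_{j,p}$.\vs

\noindent{\bf Step 3:} {\it $\nu_1\circ\Phi=\nu_2$.} By step 2, the same formula defines a submultiplicative norm $\nu_{j,p}$ on the differential operators over $F_{j,p}$. It is an absolute value, because its graded ring is an iterated Ore extension of a domain. For each given $P\in\W$ we have $\nu_{j,p}(P_p)=\nu_j(P)$.

Since $\theta_i^{[p]}=\theta_i$, Jacobson's formula gives $\vartheta_i^p=\theta_i^p-\theta_i(f_j)^p-\theta_i(f_j)$. That is, $\psi(\vartheta_i)=\vartheta_i^p-\vartheta_i$, and so
\begin{equation}
\psi\Big(\sum c_\alpha\vartheta^\alpha\Big)=\sum c_\alpha^p\,(\vartheta^p-\vartheta)^\alpha.\tag{3.1}
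\end{equation}
Thus $\nu_{j,p}(\psi(a))=u_p(e_j(a))^p$. As $e_1\circ\phi_p=e_2$, the absolute values $\nu_{1,p}\circ\Phi_p$ and $\nu_{2,p}$ agree on the center of the Weyl algebra over $\Fp$.

The skew field of this algebra is finite over its center. If $P$ has degree $m$ over the center, then by Wedderburn's theorem the constant term of its minimal polynomial is, up to sign, a product of $m$ conjugates of $P$. So this term has absolute value $|P|^m$, and an absolute value is determined by its restriction to the center. Hence $\nu_{1,p}\circ\Phi_p=\nu_{2,p}$. Evaluating on the reductions of a given $P\in\W$, we get $\nu_1(\Phi(P))=\nu_2(P)$.

For $h\in\C[x]$ we have $\Phi_p(h_p)^p=\psi(\phi_p(h_p))$. By (3.1), the symbols of $\Phi(h)$ and of $\phi(h)$ therefore have the same degree in $\vartheta$. This gives the criterion of non-degeneracy.\vs

\noindent{\bf Step 4:} {\it Uniqueness.} We must show that an automorphism $\chi$ of $\C[x,\xi]$ which fixes all classical phases is the identity. Let $c\in\C^n$. Take for $v$ the hyperplane at infinity, and $f=\sum c_ix_i$. The classical phase is monomial in $x$ and $\xi-c$, with $|x_i|>1>|\xi_i-c_i|$. So the polynomial $\chi(\xi_i)-c_i$, having absolute value $<1$, vanishes on $\xi=c$. As $c$ is arbitrary, $\chi(\xi_i)=\xi_i$. Taking for $v$ the order at the point $c$, and $f=0$, we get in the same way $\chi(x_i)=x_i$. $\Box$\vs

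Putting the three theorems together, we obtain:\vs

\noindent{\bf Corollary:} {\it Let $\Phi$ be any automorphism of $\W$ and let $M$ be any holonomic module. Let $(v,f)$ be a phase, and define $(w,g)$ by $(w,g)^{cl}=(v,f)^{cl}\circ\phi$. If the phase is non-degenerate, then $g$ is an exponential factor of $\Phi^*M$ at $w$ if and only if $f$ is an exponential factor of $M$ at $v$, and the regular parts are functorially isomorphic up to a twist of rank one independent of $M$. If the phase is toric, degenerate or not, the parts of exponent $\alpha$ are isomorphic, up to a fixed translation of the exponents, for every $\alpha$ outside finitely many walls.}\vs

\noindent{\it Remark:} For the Fourier automorphism, $\phi$ exchanges $x$ and $\xi$ up to sign, as in the classical Legendre transformation. In general, uniqueness shows that $\phi$ is independent of the choices made in its construction. On this question, which is not our object here, see \cite{BK}, \cite{Do} and \cite{KEY}. By analogy with the formulas of \cite{Sa}, we expect the twist in the corollary to be the square root of the ratio of the volume forms of the two polarizations, but we have not proved this.

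\end{document}
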